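# A Dispersive Tsarev Formula for the General Solution of Multi-Component Integrable Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Tsarev Generalized Hodograph Method, to all orders in the dispersion parameter, to the systems associated with the energy dependent Schrödinger operator with any number $M$ of components. The formula contains $M$ arbitrary functions of one variable and gives every formal solution whose Riemann invariants have non-zero $x$-derivatives. Isomonodromic solutions of all orders are special cases. We also prove that the integrated form of the isomonodromic equations is essentially unique, and that it can be written in differential polynomials if and only if $M\le 2$.

## 1. Introduction

Tsarev's method [1, 2] applies to diagonal systems $r_{i,t}=v^i(\mathbf r)\,r_{i,x}$, $i=1,\dots,M$, with distinct velocities. Such a system is called semi-Hamiltonian if the equations for its commuting flows,

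$$
\partial_jw^i=\Gamma_{ij}(w^j-w^i),\qquad \Gamma_{ij}=\frac{\partial_jv^i}{v^j-v^i},\qquad i\ne j,\qquad \partial_j=\frac{\partial}{\partial r_j}, \tag{1}
$$

are compatible. Every solution with all $r_{i,x}\neq0$ is then given locally by $x+tv^i=w^i$.

Makridin and Pavlov [3] proposed that isomonodromic deformations supply a dispersive version of this formula,

$$
x+t\,\hat v^i(\mathbf r,\epsilon\mathbf r_x,\epsilon^2\mathbf r_{xx},\dots)=\hat w^i(\mathbf r,\epsilon\mathbf r_x,\epsilon^2\mathbf r_{xx},\dots). \tag{2}
$$

They used the Lax triad

$$
\epsilon^2\psi_{xx}=U\psi,\qquad \psi_t=a\psi_x-\tfrac12a_x\psi,\qquad \psi_\lambda=b\psi_x-\tfrac12b_x\psi, \tag{3}
$$

where $U,a,b$ are polynomials in $\lambda$ of degrees $M,1,N$. They computed (2) for $N=1,2$ in the cases $M=1$ (the Korteweg–de Vries equation, KdV) and $M=2$ (the Kaup–Boussinesq system, KB). They expected the construction to extend to more components and left the three-component case for later work.

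Equations of this kind are known as string equations. They describe wave breaking for KdV [4], and are known for the Gelfand–Dickey and AKNS hierarchies [5, 6] and in the theory of Frobenius manifolds [7]. Dubrovin [8] introduced a scalar version with an arbitrary function. Masoero and Raimondo [9] developed it through order $\epsilon^4$ for scalar Hamiltonian equations and treated KdV to all orders. For two-component Hamiltonian systems see [10]. The method of [8–10] is variational, and it is unavailable for (3) when $M\ge3$ (Section 3.4).

The hierarchy with arbitrary $M$ is studied in [11, 12], and its dispersionless hodograph equations in [13]. We use two further known ideas. The dispersionless system has flat coordinates given by Lauricella integrals [14, 15]. In the non-Hamiltonian hierarchies of [16], differentiating a flux along the unit vector field produces the preceding flux.

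The **Target** of this paper is formula (2) for all $M$ and for the general solution. We prove the following **Statements**.

1. *Formula (2) exists for every Galilean hierarchy, as defined in Section 3, with no Hamiltonian assumption. For the energy dependent Schrödinger hierarchy it is explicit and gives all formal solutions with $r_{i,x}\ne0$* (Theorems 1 and 2).
2. *For all $M$ and $N$, the isomonodromic solutions are obtained by taking for $\hat w$ a combination of polynomial flows and $M$ integration constants* (Theorem 3).
3. *This integrated form of the isomonodromic equations is unique up to an invertible operator. It can be written in differential polynomials only for KdV and KB* (Theorem 4).

All series in $\epsilon$ are formal, and no convergence is claimed.

## 2. Energy Dependent Schrödinger Hierarchy

Fix a point $\mathbf r^\circ$ with distinct coordinates, and let $D$ be the total $x$-derivative. Let $\mathcal A$ be the algebra of series $\sum_{m\ge0}\epsilon^mF_m$. Here $F_m$ is a homogeneous polynomial of degree $m$ in the derivatives of $\mathbf r$, with $\deg D^jr_i=j$, and its coefficients are holomorphic germs at $\mathbf r^\circ$. We use the following terms.

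- An element of $\mathcal A$ is *finite* if its series terminates.
- An *operator* is a series $B=\sum_{m\geq0} B_m(\epsilon D)^m$ of $M\times M$ matrices over $\mathcal A$. It is invertible when its leading matrix $B_0|_{\epsilon=0}$ is.
- A *flow with velocities $w^i$* is a derivation $D_w$ commuting with $D$, such that $\epsilon D_wr_i\in\mathcal A$ and $D_wr_i=w^i(\mathbf r)r_{i,x}+O(\epsilon)$.
- A *formal solution* is a power series in $\epsilon$ with coefficients holomorphic at $(x^\circ,t^\circ)$, whose leading term equals $\mathbf r^\circ$ there. Non-vanishing conditions refer to the leading term at this point.

Put

$$
U=\lambda^M+u_1\lambda^{M-1}+\dots+u_M=\prod_{i=1}^M(\lambda-r_i),\qquad \varphi=\sqrt U,
$$

$$
L=-\tfrac12\epsilon^2D^3+2UD+U_x,\qquad \langle a,b\rangle=ab_x-a_xb .
$$

The compatibility conditions of (3) are

$$
U_t=La,\qquad U_\lambda=Lb,\qquad b_t=a_\lambda+\langle a,b\rangle . \tag{4}
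$$

Our $M$-component system is the first of these, with $a=\lambda-u_1/2$. Its dispersionless limit is semi-Hamiltonian, with

$$
v^i=r_i+\tfrac12\sum_jr_j,\qquad \Gamma_{ij}=\frac1{2(r_j-r_i)}.
$$

Let $S=\varphi^{-1}+O(\epsilon^2)$ be the unique series satisfying

$$
US^2-\tfrac12\epsilon^2SS_{xx}+\tfrac14\epsilon^2S_x^2=1, \tag{5}
$$

and let $p=1/S$ be the WKB momentum:

$$
p=\varphi+\frac{\epsilon^2}{\varphi}\Big(\tfrac18(\ln U)_{xx}-\tfrac1{32}(\ln U)_x^2\Big)+O(\epsilon^4). \tag{6}
$$

Each coefficient of $S$ and $p$ is a polynomial in $U,U_x,\dots$ divided by an odd power of $\varphi$. At infinity $S=\lambda^{-M/2}\sum_{j\ge0} a_j\lambda^{-j}$, where the $a_j$ are finite, $a_0=1$ and $a_1=\frac12\sum r_i$.

Differentiating (5) gives $LS=0$. The variation of the left side of (5) under $\delta U=La$, $\delta S=\langle a,S\rangle$ equals $aS\cdot LS=0$, for any $a$. The linearization of (5) determines $\delta S$ uniquely, so

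$$
\delta U=La\quad\Longrightarrow\quad \delta S=\langle a,S\rangle,\qquad \delta p=D(ap). \tag{7}
$$

### 2.1. Commuting Flows with Arbitrary Functions

A *weight* is a finite linear combination of functions $f(\mu)$ of two kinds, each with its own contour:

- $f=\mu^{k+M/2}$, $k\in\mathbb Z$, on a large circle;
- $f=(\mu-r_j^\circ)^{1/2}g(\mu)$, with $g$ meromorphic at $r^\circ_j$, on a small circle around $r_j^\circ$.

For $\mathbf r$ near $\mathbf r^\circ$, the product $fS$ is single-valued on the contour. Write $\int$ for $\frac1{2\pi i}\oint$ over it. For $\lambda$ inside the large circle and outside the small ones, define

$$
a_f(\lambda)=\int\frac{f(\mu)S(\mu)}{\mu-\lambda}\,d\mu,\qquad D_fU=La_f=\int f(\mu)\,\frac{L(\lambda)-L(\mu)}{\mu-\lambda}\,S(\mu)\,d\mu . \tag{8}
$$

The last expression is a polynomial in $\lambda$ of degree less than $M$. Evaluating it at $\epsilon=0$, $\lambda=r_i$ shows that $D_f$ is a flow with velocities

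$$
w^i=\int f\,\omega^i\,d\mu,\qquad \omega^i(\mu)=\frac1{(\mu-r_i)\varphi(\mu)} . \tag{9}
$$

These flows commute. Indeed, put $\alpha_\mu=S(\mu)/(\mu-\lambda)$ and $\delta_\mu U=L\alpha_\mu$. By (7), $\delta_\mu S(\nu)=\langle S(\mu),S(\nu)\rangle/(\mu-\nu)$. Hence $\delta_\mu\alpha_\nu-\delta_\nu\alpha_\mu=\langle\alpha_\mu,\alpha_\nu\rangle$, and for any two weights

$$
D_fa_{\tilde f}-D_{\tilde f}a_f=\langle a_f,a_{\tilde f}\rangle . \tag{10}
$$

Now (7) and the Jacobi identity for $\langle\cdot,\cdot\rangle$ give $[D_f,D_{\tilde f}]S=0$, and (5) gives $[D_f,D_{\tilde f}]U=0$.

For $f=\mu^{k+M/2}$, $k\ge0$, denote the flow by $D_k$ and its velocities by $v_k^i$. In this case

$$
a_f=A_k:=(\lambda^{k+M/2}S)_+=\lambda^k+a_1\lambda^{k-1}+\dots+a_k,\qquad v^i_k=A_k(r_i)|_{\epsilon=0}.
$$

Thus $D_0=D$, and $D_1$ is our system.

**Lemma 1.** *Every holomorphic germ solving (1) has the form (9) for exactly one weight $f=\sum_{j=1}^M(\mu-r_j^\circ)^{1/2}g_j(\mu)$ with holomorphic germs $g_j$.*

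*Proof.* Direct differentiation shows that $\omega^i(\mu)$ solves (1), so (9) does too. By induction on Taylor coefficients, a solution of (1) is determined by the restrictions of the $w^i$ to the respective axes $\{r_l=r_l^\circ,\ l\ne i\}$.

On the $i$-th axis, the terms of (9) with $j\ne i$ vanish by Cauchy's theorem. Expand $g_i\prod_{l\ne i}(\mu-r_l^\circ)^{-1/2}=\sum c_m(\mu-r_i^\circ)^m$. The remaining term is

$$
w^i=\sum_{m\ge0}\frac{(3/2)_m}{m!}\,c_m\,(r_i-r_i^\circ)^m .
$$

The multipliers are non-zero and grow like $m^{1/2}$. So this map is a bijection on holomorphic germs. ∎

### 2.2. WKB Periods as Conservation Laws

Let $e=\sum_i\partial_i$ be the Galilean shift, extended so that it commutes with $D$. The derivation $e+\partial_\lambda$ annihilates $U$, $S$ and $p$. Integration by parts in (8) therefore gives

$$
(e+\partial_\lambda)a_f=a_{f'},\qquad [e,D_f]=D_{f'} . \tag{11}
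$$

Choose a homology basis $\gamma_1,\dots,\gamma_{M-1}$ of the affine curve $\varphi^2=U$ that avoids the branch points. We use the classical fact that the forms

$$
\lambda^jd\lambda/\varphi,\qquad 0\le j\le M-2, \tag{12}
$$

are a basis of its first de Rham cohomology, so their period matrix is invertible. Define $h=(h^0,\dots,h^{M-1})$ by

$$
h^0=a_1,\qquad h^\alpha=\oint_{\gamma_\alpha}p\,d\lambda .
$$

The coefficient of $\lambda^{M-1}$ in (8), together with (7), gives

$$
D_fh^0=D\int fS\,d\mu,\qquad D_fh^\alpha=D\oint_{\gamma_\alpha}a_fp\,d\lambda,\qquad e(h)=(M/2,0,\dots,0). \tag{13}
$$

The matrix $J=(\partial_ih^\alpha)|_{\epsilon=0}$ has entries

$$
J^0_i=\frac12,\qquad J^\alpha_i=-\frac12\oint_{\gamma_\alpha}\frac{\varphi\,d\lambda}{\lambda-r_i}.
$$

It is invertible. Indeed, if $Jz=0$, then $\sum z_iU/(\lambda-r_i)$ has degree at most $M-2$, and its product with $d\lambda/\varphi$ has zero periods. So it vanishes, and $z=0$.

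## 3. 2D Integrable Systems: General Solution and Lax Triads

Only a few properties of this construction are needed. Call a linear space $\mathcal H$ of commuting flows a *Galilean hierarchy* if $[e,\mathcal H]\subset\mathcal H$ and there is $h\in\mathcal A^M$ such that:

- $J=(\partial_ih^\alpha)|_{\epsilon=0}$ is invertible;
- $e(h)$ is a constant vector;
- every $D_w\in\mathcal H$ has the form $D_wh=DP_w$, with $P_w\in\mathcal A^M$.

Define the *dispersive velocities* $\hat w$ by

$$
X_w=e(P_w),\qquad \hat w=J^{-1}X_w . \tag{14}
$$

At $\epsilon=0$ we have $\partial_iP_w=w^i\partial_ih$. Hence $\hat w^i=w^i+O(\epsilon)$. Also $J^{-1}e(h)=(1,\dots,1)$. We extend (14) linearly to series $w=\sum\epsilon^mw_m$ of flows in $\mathcal H$.

**Theorem 1.** *Let $\mathcal H$ be a Galilean hierarchy, and let $D_v\in\mathcal H$ have a semi-Hamiltonian dispersionless limit.*

*(a) Suppose that $x^\circ+t^\circ v^i=w_0^i$ and $t^\circ\partial_iv^i\neq\partial_iw_0^i$ at $\mathbf r^\circ$ for all $i$. Then (2) has exactly one formal solution, and it satisfies $\mathbf r_t=D_v\mathbf r$.*

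*(b) Suppose that every solution of (1) is the velocity of a flow in $\mathcal H$, and fix a linear choice of these flows. Then every formal solution of $\mathbf r_t=D_v\mathbf r$ with all $r_{i,x}\ne0$ arises as in (a), from exactly one series $w$.*

*Proof.* Since $J$ is invertible, we may use $h$ as dependent variables. A subscript $*$ denotes linearization with respect to $h$. Write $P=P_v$.

The flow $[e,D_w]$ sends $h$ to $DX_w$, because $e(h)$ is constant. It commutes with $D_v$, so $D(D_vX_w-P_*DX_w)=0$. The expression in brackets has only terms of positive degree. Therefore

$$
D_vX_w=P_*DX_w .
$$

By the chain rule, $X_v=P_*\,e(h)=P_*D(x\,e(h))$. Consequently the vector

$$
F=x\,e(h)+tX_v-X_w=J(x+t\hat v-\hat w)
$$

satisfies the identity

$$
(\partial/\partial t+D_v)F=P_*DF, \tag{15}
$$

where $\partial/\partial t$ acts on the explicit $t$.

(a) By (1), the Jacobian matrix of $x+tv-w_0$ with respect to $\mathbf r$ is diagonal at the base point. By assumption it is invertible. The implicit function theorem gives the leading term of the solution, and each further term solves a linear algebraic system with this Jacobian matrix.

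Along this solution put $\Delta=h_t-DP$. Differentiating $F=0$ in $t$ and using (15), we get $F_*\Delta=0$. The leading matrix of $F_*$ is invertible, so $\Delta=0$.

(b) We recall the fact behind Tsarev's completeness theorem [2]: system (1) has exactly one solution with prescribed holomorphic values on a curve $\mathbf r(s)$ with all $dr_i/ds\neq0$.

To see this, reparametrize each $r_i$ so that the curve is $r_i=s$, and use coordinates $r_1=s$, $r_j=s+z_j$ for $j\ge2$. Then (1) is equivalent to $M-1$ linear Cauchy–Kovalevskaya systems with times $z_j$. The $j$-th consists of the equations (1) for $\partial_jw^i$, $i\ne j$, together with

$$
\partial_jw^j=\partial_sw^j-\sum_{l\ne j}\Gamma_{jl}(w^l-w^j).
$$

These systems are compatible because (1) is. They are solved successively from the data at $z=0$.

Now impose $F=0$ at $t=t^\circ$ along the given solution. At order $\epsilon^m$, this prescribes the values of $w_m$ on the curve $\mathbf r(x,t^\circ)|_{\epsilon=0}$ in terms of the solution and $w_0,\dots,w_{m-1}$. So exactly one series $w$ has this property.

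By (15), $F_t=P_*DF$ along the solution. If $F\ne0$, its lowest coefficient in $\epsilon$ would solve a linear first order analytic system with zero Cauchy data, which is impossible. Thus $F=0$.

Finally, the $x$-derivative of the leading term of (2) reads $(\partial_iw^i_0-t\,\partial_iv^i)r_{i,x}=1$. This gives the inequalities in (a). ∎

**Remark.** Identity (15) persists if we add to $F$ a constant vector, or terms $t'X_{v'}$ for other flows of $\mathcal H$. Its analogue then holds for each time $t'$. The same proof therefore gives joint solutions of several flows.

### 3.1. General Solution of the $M$-Component System

For a weight $f$, let $T_f(\lambda)$ be the unique polynomial of degree at most $M-2$ such that $T_f\,d\lambda/\varphi$ and $a_{f'}\,p\,d\lambda$ have equal periods over all $\gamma_\alpha$. For $M=1$ put $T_f=0$.

**Theorem 2.** *Both parts of Theorem 1 apply to the system $U_t=L(\lambda+a_1)$, for every $M$. The dispersive velocities of $D_f$ are*

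$$
\boxed{\ \hat w^i=\frac2M\int f'(\mu)S(\mu)\,d\mu-\frac{2\,T_f(r_i)}{U_\lambda(r_i)}\ } \tag{16}
$$

*The choice $f=\mu^{1+M/2}$ gives $\hat v^i$. Every formal solution with all $r_{i,x}\ne0$ satisfies (2) for exactly one*

$$
f=\sum_{j=1}^M(\mu-r_j^\circ)^{1/2}g_j(\mu,\epsilon),
$$

*where each $g_j$ is a power series in $\epsilon$ with coefficients holomorphic at $r_j^\circ$.*

*Proof.* Section 2 shows that the flows $D_f$ form a Galilean hierarchy, and Lemma 1 supplies the hypothesis of (b). From (11) and (13),

$$
X_f^0=\int f'S\,d\mu,\qquad X_f^\alpha=\oint_{\gamma_\alpha}a_{f'}\,p\,d\lambda . \tag{17}
$$

The vector (16) solves $J\hat w=X_f$ because of the three identities

$$
\sum_i\frac{T_f(r_i)}{U_\lambda(r_i)}=0,\qquad \sum_i\frac{T_f(r_i)}{U_\lambda(r_i)}\,\frac{\varphi}{\lambda-r_i}=\frac{T_f}{\varphi},\qquad \sum_i\frac{\varphi}{\lambda-r_i}=2\varphi_\lambda .\qquad ∎
$$

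For the flow $D_k$ we write $X_k$ and $\hat v_k$. Here $a_{f'}=(k+M/2)A_{k-1}$ is a polynomial, and $T_f$ is found by reduction modulo exact forms. This reduction divides only by the discriminant of $U$. So the coefficients of $\hat v_k^i$ are rational in $\mathbf r$, with poles only on the diagonals.

### 3.2. Isomonodromic Deformations of All Orders

**Theorem 3.** *Let $M,N\ge1$. A formal solution of $U_t=L(\lambda+a_1)$ satisfies (4) with a polynomial $b$ of degree at most $N$ if and only if*

$$
\sum_{k=0}^{N+1}t_k\,\hat v_k=J^{-1}c . \tag{18}
$$

*Here $t_0=x$ and $t_1=t+\mathrm{const}$, while $t_2,\dots,t_{N+1}$ and the vector $c$ are constant. The constants may depend on $\epsilon$. In this case*

$$
b=\sum_{k=1}^{N+1}\Big(k+\frac M2\Big)t_kA_{k-1}. \tag{19}
$$

*Proof.* Write $b=\sum_{k\ge1}\beta_k(x,t)A_{k-1}$. If $k$ is the largest index with $\beta_{k,x}\ne0$, then $Lb$ has leading term $2\beta_{k,x}\lambda^{M+k-1}$. Since $\deg U_\lambda=M-1$, the equation $U_\lambda=Lb$ forces all $\beta_k$ to be independent of $x$. It then reads $(e+D_b)U=0$, where $D_b=\sum\beta_kD_{k-1}$. In particular $D_ba_1=-M/2$.

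By (10),

$$
b_t=\sum_k\beta_{k,t}A_{k-1}-\frac M2+\langle a,b\rangle .
$$

So the last equation of (4) says that $\beta_{1,t}=1+M/2$ and that the other $\beta_k$ are constant. This is (19).

For such $b$ put $F=\sum t_kX_k$. Since $DX_k=[e,D_k]h$, formula (11) gives

$$
DF=(e+D_b)h=H(Lb-U_\lambda). \tag{20}
$$

Here $H$ is the linearization of $h$ with respect to $u_1,\dots,u_M$, and a polynomial of degree less than $M$ is identified with its vector of coefficients. The operator $H$ is invertible, so $U_\lambda=Lb$ is equivalent to $DF=0$. By (15), this is equivalent to $F=c$. ∎

**Remark.** The vector $w=J^{-1}c$ solves (1), so (18) has Tsarev's form. To check this, put $\epsilon=0$. Cross-differentiation of $\partial_iP=v^i\partial_ih$ gives

$$
\partial_i\partial_jh=\Gamma_{ij}\partial_ih+\Gamma_{ji}\partial_jh,\qquad i\ne j. \tag{21}
$$

Also $\sum_i\partial_i\partial_jh=0$. Differentiate $\sum w^i\partial_ih=c$ in $r_j$ and use these relations. The coefficient of $\partial_ih$, $i\ne j$, is (1).

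### 3.3. Korteweg–de Vries Equation and Kaup–Boussinesq System

For $M=1$, formula (16) gives $\hat v_k=(2k+1)a_k$, and (18) is the Painlevé I hierarchy.

For $M=2$ the only period is the residue at infinity. We have

$$
A_{k-1}=\lambda^kS-a_k\lambda^{-1}-a_{k+1}\lambda^{-2}-\dots,\qquad p=\lambda-a_1+\dots,
$$

so $T_f=-(k+1)(a_{k+1}-a_1a_k)$. Therefore

$$
\hat v_k^1=2(k+1)\frac{a_{k+1}-r_2a_k}{r_1-r_2},\qquad \hat v_k^2=2(k+1)\frac{a_{k+1}-r_1a_k}{r_2-r_1}. \tag{22}
$$

All these expressions are finite. For example,

$$
\hat v_2^1=\frac{15}8r_1^2+\frac34r_1r_2+\frac38r_2^2+\frac{3\epsilon^2}4\,\frac{r_{1,xx}+r_{2,xx}}{r_1-r_2}.
$$

The term $J^{-1}c$ contributes a shift of $x$ and the terms $\pm\,\mathrm{const}/(r_1-r_2)$. The cases $k\le3$ give the formulas of [3].

### 3.4. Three and More Components

Introduce

$$
Q(\lambda,\mu)=\frac{U_\lambda(\lambda)+U_\lambda(\mu)}{2(\lambda-\mu)}-\frac{U(\lambda)-U(\mu)}{(\lambda-\mu)^2}.
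$$

Taylor's formula shows that $Q$ is a polynomial. It is antisymmetric and has degree at most $M-2$ in each variable. For $M\ge2$ its coefficient of $\lambda^{M-2}$ is $M/2-1$. Differentiation gives Weierstrass's classical identity

$$
\partial_\mu\frac{\varphi(\mu)}{(\lambda-\mu)\varphi(\lambda)}+\partial_\lambda\frac{\varphi(\lambda)}{(\lambda-\mu)\varphi(\mu)}=\frac{Q(\lambda,\mu)}{\varphi(\lambda)\varphi(\mu)}. \tag{23}
$$

Put $\sigma_j=1/(\lambda-r_j)$. Modulo $\lambda$-derivatives,

$$
\frac{\sigma_j^2}\varphi\equiv-\frac13\sum_{l\ne j}\frac{\sigma_j-\sigma_l}{(r_j-r_l)\varphi},\qquad \frac{\sigma_j}\varphi\equiv\frac{2Q(\lambda,r_j)}{U_\lambda(r_j)\varphi}.
$$

The first relation reduces the $\epsilon^2$-coefficient of (6) to $-\frac18\sum_jZ_j\sigma_j/\varphi$, where

$$
Z_j=r_{j,xx}-\sum_{l\ne j}\frac{5r_{j,x}^2-6r_{j,x}r_{l,x}+5r_{l,x}^2}{12(r_j-r_l)} .
$$

The second relation and (16) then give

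$$
\hat v^i=v^i+\frac{(M+2)\epsilon^2}8\sum_{j\ne i}\Big(\frac1{U_\lambda(r_i)}+\frac1{U_\lambda(r_j)}\Big)\frac{Z_j}{r_i-r_j}+O(\epsilon^4).
$$

The correction vanishes for $M\le2$. For $M=3$,

$$
\hat v^1=\frac{3r_1+r_2+r_3}2+\frac{5\epsilon^2}8\,\frac{Z_3-Z_2}{(r_1-r_2)(r_1-r_3)(r_2-r_3)}+O(\epsilon^4),
$$

and $\hat v^2,\hat v^3$ follow by cyclic permutation.

**Remark.** A variational string equation $\delta\int(x\rho_0+t\rho_1-\rho)\,dx=0$ requires, at $\epsilon=0$, non-constant conserved densities with $\partial_i\rho_1=v^i\partial_i\rho_0$. Imposing (21) on both gives $\partial_i\rho_0+\partial_j\rho_0=0$ for all $i\ne j$. For $M\ge3$ this forces $\rho_0$ to be constant.

### 3.5. Uniqueness and Termination of the Series

One might hope that a different integration of the isomonodromic equations gives a finite formula. Let $V_k=v_k+O(\epsilon)\in\mathcal A^M$ for $k\ge0$. We say that $(V_k)$ *integrates the isomonodromic equations* if these equations are differential consequences of $\sum t_kV_k+Y=0$, in the sense that

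$$
\epsilon(Lb-U_\lambda)=R\Big(\sum_{k=0}^{N+1} t_kV_k+Y\Big) \tag{24}
$$

for all $N$, identically in $x=t_0,t_1,\dots,t_{N+1}$. Here $b$ is given by (19), and the operator $R$ and the term $Y$ do not depend on $N$ or on the $t_k$. By (20), the family $\hat v_k$ has this property, with $R=H^{-1}\circ\epsilon D\circ J$.

**Theorem 4.** *Suppose that $(V_k)$ integrates the isomonodromic equations.*

*(a) There is one invertible operator $B$ such that $V_k=BX_k$ for all $k$.*

*(b) If $M\ge3$, at least one of $V_0,\dots,V_{M+1}$ is not finite.*

*Hence a family of finite $V_k$ exists if and only if $M\le2$.*

*Proof of (a).* Moving derivatives to the left, write $HR=\epsilon D\circ C+K$. Here $C$ is an operator and $K=\sum\epsilon^dK_d$ is a matrix over $\mathcal A$. Comparing the coefficients of $t_k$ in (20) and (24), we get

$$
\epsilon D(X_k-CV_k)=KV_k,\qquad k\ge0. \tag{25}
$$

We show that $K=0$, using two facts.

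- The vectors $v_0,\dots,v_{M-1}$ are linearly independent, since their determinant is a Vandermonde determinant.
- By (9), $\omega^i=\sum_kv_k^i\mu^{-k-1-M/2}$. So a linear differential identity valid for all $v_k$ is valid for $\omega(\mu)$. At $\mu=r_i$, the component $\omega^i$ behaves as $(\mu-r_i)^{-3/2}$ and the others as $(\mu-r_i)^{-1/2}$.

Order $\epsilon^0$ of (25) gives $K_0=0$. Order $\epsilon$ gives $D((J-\bar C)\omega)=K_1\omega$, where $\bar C$ is the leading matrix of $C$. The terms $(\mu-r_i)^{-5/2}$ show that $\bar C=J$. Hence $K_1=0$.

Suppose that $K_d$, $d\ge2$, is the first non-zero coefficient, and let $(\rho_1,\dots,\rho_M)$ be one of its rows. By (25), each $\sum_i\rho_iv_k^i$ is a total derivative. Thus

$$
\frac{\delta}{\delta r_j}\sum_i\rho_i\omega^i=0\qquad\text{for all } j .
$$

Let $m$ be the highest order of a derivative occurring in the row. If $m\ge2$, the coefficient of $(\mu-r_i)^{-3/2-m}$ in this identity is a non-zero multiple of $r_{i,x}^m\,\partial\rho_i/\partial(D^mr_j)$. Its vanishing for all $i,j$ contradicts the choice of $m$. So $m\le1$.

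A non-zero total derivative of degree at least $2$ contains a derivative of order at least $2$. Hence $\sum_i\rho_iv_k^i=0$ for all $k$, and $K_d=0$, a contradiction.

Thus $K=0$, and $X_k-CV_k$ is a constant element of $\mathcal A$. It vanishes because $\bar C=J$. Take $B=C^{-1}$.

*Proof of (b).* Suppose that $V_0,\dots,V_{M+1}$ are finite. We evaluate the identities $V_k=BX_k$ on a small harmonic wave, to second order in its amplitude.

*Step 1: the wave.* Let $U^\circ,\varphi^\circ$ be the values of $U,\varphi$ at $\mathbf r^\circ$. Let $\mu=r_1^\circ+O(\kappa^2)$ be the series solving $4U^\circ(\mu)=\kappa^2$. Work in the ring

$$
\mathcal R=\mathbb C[[\kappa]][\xi,\eta]/(\xi^2,\eta^2),\qquad \epsilon D=\kappa(\xi\partial_\xi-\eta\partial_\eta).
$$

Thus $\xi,\eta$ stand for small multiples of $\exp(\pm\kappa x/\epsilon)$. Put

$$
\sigma=\frac1{\lambda-\mu},\qquad W=\sigma\,\big(U^\circ(\lambda)-U^\circ(\mu)\big),\qquad U=U^\circ-2(\xi+\eta)W .
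$$

This substitution defines a homomorphism $\mathcal A\to\mathcal R$, since terms of degree $m$ become divisible by $\kappa^m$. As $W$ is a polynomial in $\lambda$ and $\mu$, finite elements become polynomials in $\kappa,\mu,\xi,\eta$.

Solving (5) at orders $\xi$, $\eta$ and $\xi\eta$ gives

$$
S=\frac1{\varphi^\circ}\Big[1+(\xi+\eta)\sigma+\xi\eta\,\sigma^2\Big(3-\frac{U^\circ(\mu)}{U^\circ(\lambda)}\Big)\Big],\qquad 
p=\varphi^\circ-(\xi+\eta)\sigma\varphi^\circ-\xi\eta\,\frac{\sigma W}{\varphi^\circ}. \tag{26}
$$

*Step 2: the coefficients $t_k$.* Put $q(\lambda)=U^\circ(\mu)-\frac32U^\circ_\lambda(\mu)(\lambda-\mu)$. Define constants $t_0,\dots,t_{M+1}$, polynomial in $\mu$, by

$$
\sum_kt_kA_k^\circ=U^\circ q ,
$$

where $A_k^\circ$ is $A_k$ at $\xi=\eta=0$. Then $\sum t_kv_k(\mathbf r^\circ)=0$, so $\sum t_kX_k$ vanishes at $\xi=\eta=0$.

Let $f=\sum t_k\lambda^{k+M/2}$ and $b=(f'S)_+$, and let $b^\circ$ be $b$ at $\xi=\eta=0$. Differentiate $(\varphi^\circ)^3q=f+O(\lambda^{M/2-1})$ and divide by $\varphi^\circ$. This gives $b^\circ=\frac32U^\circ_\lambda q+U^\circ q_\lambda$. Therefore

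$$
b^\circ(\mu)=0,\qquad b_\lambda^\circ(\mu)=\tfrac32U^\circ(\mu)U^\circ_{\lambda\lambda}(\mu)-\tfrac{15}4U^\circ_\lambda(\mu)^2 .
$$

The last polynomial is non-zero, as its value at $r_1^\circ$ shows.

*Step 3: the mean term.* Since $\sigma b^\circ$ is a polynomial, (26) gives $b=b^\circ+(\xi+\eta)\sigma b^\circ+\xi\eta\,b_2$, with $b_2$ polynomial in $\lambda,\mu$. The terms linear in $\xi,\eta$ cancel in $bp$. Its coefficient of $\xi\eta$ is

$$
\frac{b_2U^\circ-2\sigma^2b^\circ U^\circ-\sigma b^\circ W}{\varphi^\circ}=\frac{G(\lambda,\mu)}{\varphi^\circ}-\frac{2U^\circ(\mu)\,b_\lambda^\circ(\mu)}{(\lambda-\mu)\varphi^\circ}, \tag{27}
$$

where $G$ is a polynomial in both variables.

By (17), the components of $\sum t_kX_k$ are the periods of $bp\,d\lambda$ and the coefficient of $\lambda^{-1}$ in $f'S$. The linear part of the latter is $(\xi+\eta)b^\circ(\mu)=0$. Hence $\sum t_kX_k=\xi\eta E$, where $E^1,\dots,E^{M-1}$ are the periods of (27).

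Because $\epsilon D(\xi\eta)=0$ and $\xi^2=\eta^2=0$, we get

$$
\sum t_kV_k=\xi\eta\,\bar B(\mathbf r^\circ)E,
$$

where $\bar B$ is the invertible leading matrix of $B$. Finiteness of the $V_k$ makes $E$ a polynomial in $\kappa$ and $\mu$. The periods of (27) are even in $\kappa$, and $\kappa^2=4U^\circ(\mu)$, so they are polynomials in $\mu$. It follows that every

$$
\Pi_\alpha(\mu)=\oint_{\gamma_\alpha}\frac{d\lambda}{(\lambda-\mu)\varphi^\circ(\lambda)}
$$

agrees near $r_1^\circ$ with a rational function of $\mu$.

*Step 4: the contradiction.* Integrate (23), taken at $\mathbf r^\circ$, over $\gamma_\alpha$:

$$
d\big(\varphi^\circ(\mu)\Pi_\alpha(\mu)\big)=Q_\alpha(\mu)\frac{d\mu}{\varphi^\circ(\mu)},\qquad Q_\alpha(\mu)=\oint_{\gamma_\alpha}\frac{Q(\lambda,\mu)\,d\lambda}{\varphi^\circ(\lambda)} .
$$

The left side is the differential of a rational function on the curve, and $\deg Q_\alpha\le M-2$. By the independence of the forms (12), $Q_\alpha=0$ for all $\alpha$. The same fact, applied in the variable $\lambda$, gives $Q=0$. But the coefficient of $\lambda^{M-2}$ in $Q$ is $M/2-1\neq0$.

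This proves (b). Finite families for $M\le2$ were given in Section 3.3. ∎

## 4. 3D Integrable Systems: the Mikhalëv System

Identity (10) for $A_1$ and $A_2$, with times $t$ and $y$, is the Mikhalëv system

$$
a_{1,t}=a_{2,x},\qquad a_{1,y}+a_1a_{2,x}=a_{2,t}+a_2a_{1,x}.
$$

By Theorem 2 and the remark after Theorem 1, the formula

$$
x+t\,\hat v_1^i+y\,\hat v_2^i=\hat w^i,\qquad i=1,\dots,M,
$$

gives all joint formal solutions of $D_1$ and $D_2$ with $r_{i,x}\ne0$. Each of them yields a formal solution $(a_1,a_2)$ of the Mikhalëv system.

The Lax quads of [3] correspond to (18) with $t_2=y$ and $N\ge2$. The only compatibility condition not yet checked is $b_y=A_{2,\lambda}+\langle A_2,b\rangle$. By (10) and (19),

$$
b_y=\Big(2+\frac M2\Big)A_1+D_bA_2+\langle A_2,b\rangle .
$$

On the solution $D_bA_2=-e(A_2)$, which by (11) equals $A_{2,\lambda}-(2+M/2)A_1$. So the condition holds for every $M$ and $N$.

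## 5. Conclusion

The dispersive Tsarev formula (2), with the velocities (16), holds for the energy dependent Schrödinger hierarchy with any number of components. Like the classical formula, it covers all solutions with $r_{i,x}\ne0$, here in the class of formal series. Its source is the Galilean symmetry, written in conserved densities that the symmetry shifts by constants.

Apart from $a_1$, these densities are WKB periods. For $M\le2$ the curve $\varphi^2=U$ is rational, the periods reduce to residues, and the isomonodromic solutions satisfy finite formulas of the kind found in [3]. For $M\ge3$ the curve has positive genus. The isomonodromic equations are still ordinary differential equations of finite order, but they cannot be integrated in differential polynomials in the sense of (24).

## References

1. S.P. Tsarev, On Poisson brackets and one-dimensional systems of hydrodynamic type, *Sov. Math. Dokl.* 31 (1985) 488.
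2. S.P. Tsarev, The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method, *Math. USSR Izv.* 37 (1991) 397.
3. Z.V. Makridin, M.V. Pavlov, The Tsarev generalized hodograph method and isomonodromic solutions of integrable dispersive systems, arXiv:2501.17327.
4. V. Kudashev, B. Suleimanov, A soft mechanism for the generation of dissipationless shock waves, *Phys. Lett. A* 221 (1996) 204.
5. M.R. Douglas, Strings in less than one dimension and the generalized KdV hierarchies, *Phys. Lett. B* 238 (1990) 176.
6. F. Guil, M. Mañas, AKNS hierarchy, self-similarity, string equations and the Grassmannian, arXiv:hep-th/9307017.
7. B. Dubrovin, Y. Zhang, Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov–Witten invariants, arXiv:math/0108160.
8. B. Dubrovin, On Hamiltonian perturbations of hyperbolic systems of conservation laws, II, *Comm. Math. Phys.* 267 (2006) 117.
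9. D. Masoero, A. Raimondo, A deformation of the method of characteristics and the Cauchy problem for Hamiltonian PDEs in the small dispersion limit, arXiv:1211.2676.
10. B. Dubrovin, T. Grava, C. Klein, A. Moro, On critical behaviour in systems of Hamiltonian partial differential equations, *J. Nonlinear Sci.* 25 (2015) 631.
11. M. Antonowicz, A.P. Fordy, Coupled KdV equations with multi-Hamiltonian structures, *Physica D* 28 (1987) 345.
12. L. Martínez Alonso, A.B. Shabat, Energy-dependent potentials revisited: a universal hierarchy of hydrodynamic type, arXiv:nlin/0202008.
13. B. Konopelchenko, L. Martínez Alonso, E. Medina, Hodograph solutions of the dispersionless coupled KdV hierarchies, critical points and the Euler–Poisson–Darboux equation, arXiv:1003.2892.
14. P. Lorenzoni, M. Pedroni, Natural connections for semi-Hamiltonian systems: the case of the $\epsilon$-system, arXiv:0912.3697.
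15. A. Arsie, P. Lorenzoni, F-manifolds, multi-flat structures and Painlevé transcendents, arXiv:1501.06435.
16. A. Arsie, A. Buryak, P. Lorenzoni, P. Rossi, Flat F-manifolds, F-CohFTs, and integrable hierarchies, arXiv:2012.05332.
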